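\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Q{{\mathbf Q}}
\def\F{{\mathcal F}}

\title{An Integral Test for the Sites Visited Exactly $k$ Times\\ by One-Dimensional Simple Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g_k(n)$ count the sites that a simple random walk on $\z$ has visited exactly $k$ times by time $n$. Feng and Hao (2025) proved that $\limsup g_1(n)/\log^2n=1/16$ almost surely, and left the constant for $k\ge2$ open.

We determine the upper class of $g_k$ for every $k\ge1$. For non-decreasing $f$, the inequality $g_k(n)>f(n)$ holds infinitely often with probability zero or one according as
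\[
\sum_n n^{-1/2}e^{-2\sqrt{f(n)}}
\]
converges or diverges. In particular the constant is $1/16$ for all $k$, and the next term is $\frac14\log n\log\log n$. We also find the limit law of $\max_{t\le n}g_k(t)$, which depends on $k$ through an explicit shift.
\end{abstract}

\noindent\textbf{Keywords:} Simple random walk, Local time, Rarely visited site, Integral test.

\noindent\textbf{MSC Classification:} 60F15, 60J55, 60G70

\section{Introduction}
Consider a simple random walk (SRW) $(S_n)_{n\ge0}$ on $\z$ with $S_0=0$. For $k\ge1$ put
\[
\xi(x,n)=\#\{0\le t\le n:S_t=x\},\qquad g_k(n)=\#\{x:\xi(x,n)=k\},\qquad g_k^*(n)=\max_{t\le n}g_k(t).
\]
At a typical time these counts are small. For example, $\e\,g_1(n)=2$ for every $n\ge1$ by a result of Newman \cite{Ne84}. Erd\H{o}s and R\'ev\'esz asked how large $g_1$ can be at exceptional times. Major \cite{Ma88} showed that $\limsup g_1(n)/\log^2n$ is almost surely a positive finite constant, and Feng and Hao identified this constant.

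\begin{thmA}[\cite{FH25b}]
Almost surely, $\displaystyle\limsup_{n\to\infty}g_1(n)/\log^2n=1/16$.
\end{thmA}

For $k\ge2$ the order is again $\log^2n$ by \cite[Remark 4]{Ma88}, but the method of \cite{FH25b} does not give the constant, as its authors point out. For $k=1$, Theorem A does not decide whether $g_1(n)$ exceeds $\frac1{16}\log^2n$ infinitely often. Our main theorem answers both questions by describing the whole upper class.

\begin{thm}\label{thm:test}
Let $k\ge1$ and let $f:\N\to[0,\infty)$ be non-decreasing. Then
\[
\p\big(g_k(n)>f(n)\text{ infinitely often}\big)=
\begin{cases}
0,&\text{if }\ \sum_{n\ge1}n^{-1/2}e^{-2\sqrt{f(n)}}<\infty,\\[2pt]
1,&\text{if }\ \sum_{n\ge1}n^{-1/2}e^{-2\sqrt{f(n)}}=\infty.
\end{cases}
\]
\end{thm}

For $f(n)=\frac1{16}(\log n+2c\log\log n)^2$ the series is $\sum 1/(n\log^cn)$. This gives the first two terms.

\begin{corollary}
For every $k\ge1$, almost surely,
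\[
\limsup_{n\to\infty}\frac{g_k(n)}{\log^2n}=\frac1{16}
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{g_k(n)-\frac1{16}\log^2n}{\log n\,\log\log n}=\frac14 .
\]
\end{corollary}

The test is the same for all $k$. The value of $k$ becomes visible in the fluctuations of the running maximum. Let $L_j(x)=\sum_{r=0}^j\binom jr(-x)^r/r!$ be the Laguerre polynomials, and set
\begin{equation}\label{eq:kappa}
\kappa_k=\int_0^\infty\frac{L_{k-1}(x/2)^2-1}{e^x-1}\,dx .
\end{equation}
Thus $\kappa_1=0$ and $\kappa_2=\frac12\zeta(3)-\zeta(2)$.

\begin{thm}\label{thm:law}
Let $k\ge1$, and let $\mathcal R$ be the length of the range of a standard Brownian motion on $[0,1]$. For every real $x$,
\[
\lim_{n\to\infty}\p\Big(2\sqrt{g_k^*(n)}-\tfrac12\log n-\kappa_k\le x\Big)=\e\exp(-e^{-x}\mathcal R).
\]
Equivalently, $\big(g_k^*(n)-\frac1{16}\log^2n\big)/\log n$ converges in law to $\frac14(\kappa_k+\log\mathcal R+\mathcal G)$, where $\mathcal G$ is a standard Gumbel variable independent of $\mathcal R$.
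\end{thm}

Several related results are known. Hatton and Sethuraman \cite{HS} stop the walk when it leaves an interval of length $N$. They show that the numbers of sites of different multiplicities, divided by $\log N$, have exponential limits that are totally correlated. This concerns values of order $\log N$, but it suggests that the limsup constant should not depend on $k$. Hu, Peng, Song and Tan \cite{HPST} proved the analogue of Major's theorem for edges crossed once. The smallest local time in the range is studied by T\'oth \cite{To96} and by Feng and Hao \cite{FH25a}.

We take from Feng and Hao \cite{FH25a,FH25b} the splitting of the path into inward and outward excursions. It reduces the problem to the probability $q(m)$ that a single outward excursion has, at some moment, more than $m$ sites of multiplicity $k$. For $k=1$ they prove $\log q(m)\sim-2\sqrt m$ by a bootstrap that exploits the self-similarity of the excursion. We use the same self-similarity in a different way, and we do not rely on their estimate. Cutting the excursion at its lowest once-crossed edge gives a renewal equation with killing for $q$. The killing probability depends on $q$ itself, and we compute it to second order from a linear differential equation. A comparison with explicit sub- and supersolutions then gives $q(m)\sim2e^{\kappa_k}\sqrt m\,e^{-2\sqrt m}$.

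Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:main} we deduce both theorems from a proposition about one excursion, and Section \ref{sec:prop} proves that proposition.

\section{Preliminaries}\label{sec:prelim}
The integer $k$ is fixed throughout, and $\kappa=\kappa_k$. Positive constants $c,C$ may depend on $k$ and on other fixed parameters, and may vary between occurrences. Let $(\F_n)$ be the filtration of the walk, and let $R_n=\max_{t\le n}S_t-\min_{t\le n}S_t$. A \emph{cut edge at time $n$} is an edge that has been crossed exactly once by time $n$.

Let $(T_n)_{0\le n\le\sigma}$ be a SRW with $T_0=1$, stopped at its first visit $\sigma$ to $0$. We call $T$ an \emph{excursion}. Its \emph{height} is $X=\max_nT_n$. We will use the standard facts
\begin{equation}\label{eq:standard}
\p(X\ge y)=\frac1y\ \ (y\in\N),\qquad \p(\sigma>n)\le\frac C{\sqrt n},\qquad
\p\big(\sigma>n,\ \max_{t\le n}T_t\le y\big)\le Ce^{-cn/y^2}.
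\end{equation}
For $n<\sigma$ let $d(n)$ be the number of sites that occur exactly $k$ times among $T_0,\dots,T_n$. Define
\[
D=\max_{n<\sigma}d(n),\qquad q(m)=\p(D>m),\qquad \rho_m=\inf\{n<\sigma:d(n)>m\},
\]
with $\inf\emptyset=\infty$. In particular $q(m)=1$ for $m<0$.

Following \cite{FH25b}, put $\sigma_0=0$ and
\[
\tau_i=\inf\big\{n>\sigma_{i-1}:S_n\notin\{S_0,\dots,S_{\sigma_{i-1}}\}\big\},\qquad
\sigma_i=\inf\{n>\tau_i:S_n=S_{\tau_i-1}\}.
\]
The $i$-th \emph{outward excursion} is $T^i_n=|S_{\tau_i+n}-S_{\tau_i-1}|$, $0\le n\le\sigma_i-\tau_i$. It is a copy of $T$, independent of $\F_{\tau_i}$. We write $X_i,d_i,D_i,\rho^i_m$ for the associated variables, so that $R_{\sigma_i}=X_1+\dots+X_i$.

The times in $[\sigma_{i-1},\tau_i)$, $i\ge1$, are called \emph{inward}. An edge first crossed at a time in $[\tau_i,\sigma_i)$ is crossed again by time $\sigma_i$. Hence there is no cut edge at an inward time. At the remaining times,
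\begin{equation}\label{eq:split}
g_k(n)=O_i+d_i(n-\tau_i)\quad\text{for }\tau_i\le n<\sigma_i,\qquad\text{where }O_i=g_k(\tau_i-1).
\end{equation}
Finally, let
\[
I_n=\#\{i:\tau_i\le n\},\qquad b_n=\frac{\sqrt n}{\log\sqrt n}.
\]

\section{Proof of Theorems \ref{thm:test} and \ref{thm:law}}\label{sec:main}
We need two lemmas and one proposition. The first lemma says that $g_k$ is small in the absence of cut edges. Its proof uses the representation of a walk by stacks of instructions, as in \cite{DF91}.

\begin{lemma}\label{lem:stack}
There are random variables $V_y$, $y\in\z$, with $\p(V_y>j)\le Ce^{-cj}$ for all $y$ and $j$, such that:
\begin{itemize}
\item[(a)] if there is no cut edge at time $n$, then $g_k(n)\le1+2\max_{t\le n}V_{S_t}$;
\item[(b)] $O_i\le V_{S_{\tau_i-1}}$ for every $i$.
\end{itemize}
\end{lemma}

\begin{proof}
At each site, list the directions of the successive departures of the walk. These lists are independent sequences of fair left and right arrows.

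Given $y\in\z$ and $1\le l\le k$, set $l_y=l$. For $x=y,y+1,\dots$, let $r_x$ be the number of right arrows at $x$ that precede the $l_x$-th left arrow, and put $l_{x+1}=r_x+1_{\{x<0\}}$. Stop at the first $x$ with $r_x=0$. Let $V(y,l)$ count the sites of this run, including the last, at which $l_x\le k$. Given the lists to the left of $x$, the run stops at $x$ with probability $2^{-l_x}$. Hence $\p(V(y,l)>j)\le(1-2^{-k})^j$. Let $V_y$ be the largest of the $k$ variables $V(y,l)$ and their $k$ mirror images.

Consider a time $n$ and an interval $[y,y']$ of visited sites with $y>S_n$. Suppose that it contains no cut edge, and that the walk has made $l\in[1,k]$ left steps from $y$. The last departure from each $x\in[y,y']$ was to the left. The number of left steps from $x+1$ is the number of right steps from $x$ plus $1_{\{x<0\}}$. If $x<y'$, the edge $\{x,x+1\}$ was crossed at least twice, so there was a right step from $x$. By induction, the run covers $[y,y']$, and $l_x,r_x$ are the actual numbers of left and right steps from $x$. Since $\xi(x,n)=l_x+r_x$, at most $V_y$ sites of $[y,y']$ have multiplicity $k$. The mirror statement holds to the left of $S_n$.

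For (a), apply this on each side of $S_n$, starting from the nearest site of multiplicity $k$. For (b), apply it at time $\tau_i$ with $y=S_{\tau_i-1}$ and $l=1$.
\end{proof}

By the lemma we can fix $C_0$ such that the events
\[
\mathcal E_n=\Big\{1+2\max_{|y|\le n}V_y\le C_0\log n\Big\}
\]
satisfy $\sum_n\p(\mathcal E_n^c)<\infty$. On $\mathcal E_n$ we have $g_k(t)\le C_0\log n$ at all inward times $t\le n$, and $O_i\le C_0\log n$ for all $i\le I_n$.

\begin{lemma}\label{lem:count}
We have $\e I_n\le Cb_n$ for $n\ge2$. Moreover, there is a SRW $\tilde S$, independent of $(T^i)_{i\ge1}$, whose range $\tilde R_n=\max_{t\le n}\tilde S_t-\min_{t\le n}\tilde S_t$ satisfies
\[
I_n/b_n-\tilde R_n/\sqrt n\to0\qquad\text{in probability.}
\]
\end{lemma}

\begin{proof}
The event $\{\tau_i\le n\}$ is independent of $X_i$, and $\sum_{i\le I_n}(X_i\wedge\sqrt n)\le R_n+\sqrt n$. Since $\e(X\wedge\sqrt n)\ge\log\sqrt n$ and $\e R_n\le C\sqrt n$, the first claim follows. In particular $I_n/b_n$ is tight.

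Truncation at $\sqrt n$ and Chebyshev's inequality give $n^{-1/2}\sum_{i\le tb_n}X_i\to t$ in probability for each $t\ge0$. By monotonicity the convergence is locally uniform in $t$. As $R_n$ lies between $\sum_{i<I_n}X_i$ and $\sum_{i\le I_n}X_i$, we obtain $I_n/b_n-R_n/\sqrt n\to0$ in probability.

The walk $S$ can be built from two independent sources: a SRW $\tilde S$, whose increments are used in order for the steps starting at inward times, and the i.i.d.\ sequence $(T^i)$. Let $t'$ be the number of steps of $\tilde S$ used by time $t$. A completed outward excursion displaces the walk by one unit. So for $t\le n$,
\[
|S_t-\tilde S_{t'}|\le I_n+\max_{i\le I_n}X_i,\qquad n-n'\le\sum_{i\le I_n}\big((\sigma_i-\tau_i)\wedge n\big).
\]
By \eqref{eq:standard} and the tightness of $I_n/b_n$, the right-hand sides are $o(\sqrt n)$ and $o(n)$ in probability. Donsker's theorem now gives $(R_n-\tilde R_n)/\sqrt n\to0$ in probability.
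\end{proof}

\begin{proposition}\label{prop:key}
As $m\to\infty$,
\begin{itemize}
\item[(i)] $q(m)\sim2e^{\kappa}\sqrt m\,e^{-2\sqrt m}$;
\item[(ii)] $\p\big(\rho_m\le m^{-3}e^{4\sqrt m}\big)\sim q(m)$.
\end{itemize}
\end{proposition}

The proof occupies Section \ref{sec:prop}. Part (ii) is needed in the divergent half of Theorem \ref{thm:test}, where the large value must occur before $f$ has had time to grow.

\begin{proof}[Proof of Theorem \ref{thm:test} assuming Proposition \ref{prop:key}]
Since $f$ is monotone, the series in the theorem converges if and only if $\sum_j2^{j/2}e^{-2\sqrt{f(2^j)}}$ does.

\emph{The convergent case.} We may replace $f(n)$ by $f(n)\wedge\log^2n$, as this preserves convergence. The terms with index in $[n/2,n]$ add up to at least $\frac12\sqrt n\,e^{-2\sqrt{f(n)}}$, so $f(n)\ge\frac1{16}\log^2n$ for large $n$. Thus $f(2^j)$ is of order $j^2$.

Almost surely $\mathcal E_n$ holds for all large $n$. By \eqref{eq:split}, it therefore suffices to show that only finitely many pairs $(i,j)$ satisfy
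\[
2^j\le\tau_i<2^{j+1}\qquad\text{and}\qquad D_i>f(2^j)-C_0(j+1).
\]
For large $j$, Proposition \ref{prop:key}(i) and Lemma \ref{lem:count} bound the expected number of such $i$ by
\[
\e I_{2^{j+1}}\cdot q\big(f(2^j)-C_0(j+1)\big)\le C\,\frac{2^{j/2}}{j}\cdot j\,e^{-2\sqrt{f(2^j)}}.
\]
This is summable in $j$.

\emph{The divergent case.} We may replace $f(n)$ by $f(n)\vee\frac1{16}\log^2n$. Indeed, if this changes infinitely many values, then for each changed value $n$ the new terms with index in $[n/2,n]$ add up to at least $1/2$. So the series still diverges.

Put $p_j=2^{j/2}e^{-2\sqrt{f(2^{j+2})}}$ and $m_j=\lfloor f(2^{j+2})\rfloor$. Let $\mathcal J$ be the set of $j\ge j_0$ with $p_j\ge j^{-2}$, where $j_0$ is large. Then $\sum_{j\in\mathcal J}p_j=\infty$. For $j\in\mathcal J$, the number $m_j$ is of order $j^2$ and $e^{4\sqrt{m_j}}\le j^42^j$. Hence $m_j^{-3}e^{4\sqrt{m_j}}\le2^j$, and Proposition \ref{prop:key} gives
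\[
\p(\rho_{m_j}\le2^j)\ge\tfrac12q(m_j)\ge c\,p_j/b_{2^j}.
\]
Let $A_i\in\F_{\tau_{i+1}}$ be the event that $2^j<\tau_i\le2^{j+1}$ and $\rho^i_{m_j}\le2^j$ for some $j\in\mathcal J$. On $A_i$, the time $n=\tau_i+\rho^i_{m_j}$ is at most $2^{j+2}$, and $g_k(n)\ge m_j+1>f(n)$. Moreover,
\[
\sum_i\p(A_i\mid\F_{\tau_i})\ge c\,\Sigma,\qquad\text{where}\quad \Sigma=\sum_{j\in\mathcal J}p_jW_j,\quad W_j=\frac{I_{2^{j+1}}-I_{2^j}}{b_{2^j}}.
\]
By Lemma \ref{lem:count} and Donsker's theorem, $W_j$ converges in law to the increase of the Brownian range between times $1$ and $2$. So there is $\delta>0$ with $\p(W_j>1)\ge2\delta$ for $j\ge j_0$. If $\Sigma$ were almost surely finite, we could choose $K$ with $\p(\Sigma>K)\le\delta$ and obtain
\[
K\ge\e[\Sigma;\Sigma\le K]\ge\delta\sum_{j\in\mathcal J}p_j=\infty .
\]
Thus $\p(\Sigma=\infty)>0$. By L\'evy's conditional Borel--Cantelli lemma, $g_k(n)>f(n)$ infinitely often with positive probability.

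Permuting finitely many increments changes the local times at finitely many sites only. By recurrence, each of these sites is eventually visited more than $k$ times, so $g_k(n)$ is unchanged for large $n$. The Hewitt--Savage zero-one law completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law} assuming Proposition \ref{prop:key}]
Define the real number $m=m_n$ by $2\sqrt m=\frac12\log n+\kappa+x$, and let $h=\sqrt{\log n}$. Proposition \ref{prop:key}(i) gives
\[
b_nq(m)\to e^{-x},\qquad q(m-h)\sim q(m),\qquad q(m-C_0\log n)\le Cq(m).
\]

We first show that the terms $O_i$ can be ignored. The variable $O_i$ is $\F_{\tau_i}$-measurable, and each site occurs at most twice in the sequence $(S_{\tau_i-1})_{i\ge1}$. Separating the cases $O_i\le h$ and $O_i>h$, and using Lemma \ref{lem:stack}(b), we get
\begin{align*}
\p(\exists\, i\le I_n:D_i\le m<D_i+O_i)\le{}&\p(\mathcal E_n^c)+\p(R_n>\sqrt n\log n)+\big(q(m-h)-q(m)\big)\e I_n\\
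&+2q(m-C_0\log n)\sum_{|y|\le\sqrt n\log n}\p(V_y>h).
\end{align*}
All four terms tend to zero; the last is $O(e^{-ch}\log^2n)$. By \eqref{eq:split}, it follows that
\[
\p\Big(\max_{i\le I_n}D_i\le m\Big)-o(1)\le\p(g_k^*(n)\le m)\le\p\Big(\max_{i<I_n}D_i\le m\Big).
\]
Fix $\delta>0$. By Lemma \ref{lem:count}, with probability tending to one both $I_n$ and $I_n-1$ lie between the two numbers $(\tilde R_n/\sqrt n\pm\delta)b_n$. Since $\tilde R_n$ is independent of $(D_i)$,
\[
\p\Big(D_i\le m\text{ for all }i\le(\tilde R_n/\sqrt n\pm\delta)b_n\Big)\longrightarrow\e\exp\big(-e^{-x}(\mathcal R\pm\delta)^+\big).
\]
Now let $\delta\downarrow0$.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:prop}
Section \ref{sec:tech} derives an approximate renewal equation for $q$. Sections \ref{sec:lower} and \ref{sec:upper} deduce the two halves of part (i), and Section \ref{sec:time} proves part (ii). From now on $m$ is an integer, and for $\lambda>0$ we write
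\[
s_\lambda=1-e^{-\lambda}.
\]

\subsection{Technical Estimates}\label{sec:tech}
A \emph{block of length $z\ge1$} is a nearest-neighbour path $\beta$ from $1$ to $z+1$ that stays in $[1,z]$ before its last step, and whose only cut edge at the final time is $\{z,z+1\}$. We write:
\begin{itemize}
\item $Y(\beta)=z$, and $|\beta|$ for the number of steps of $\beta$;
\item $w(\beta)$ for the number of sites of $[1,z]$ that $\beta$ visits exactly $k$ times;
\item $\Delta(\beta)=\max_{n<|\beta|}d(n)$, with $d$ computed along $\beta$. Note that $w\le\Delta$.
\end{itemize}
Let $\Q(\beta)=2^{-|\beta|}$ be the probability that $T$ begins with $\beta$. We write $\Q[\,\cdot\,]$ for integrals with respect to $\Q$. Two properties follow directly from the definition.

\smallskip
\noindent\textbf{(B1)} The lowest cut edge of $T$ at a time $n<\sigma$ is $\{z,z+1\}$ if and only if $T$ begins with a block $\beta$ of length $z$ and then stays above $z$ up to time $n$. In that case
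\[
d(n)=w(\beta)+d'(n-|\beta|),
\]
where $d'$ refers to the path $T'_t=T_{|\beta|+t}-z$. Given that $T$ begins with $\beta$, the path $T'$ stopped at $0$ is a copy of $T$.

\smallskip
\noindent\textbf{(B2)} The path $T$ begins with at most one block of each length. Hence, for any family $\mathcal A$ of finite paths and any $z$,
\[
\Q(Y=z,\ \beta\text{ has an initial segment in }\mathcal A)\le\p(T\text{ has an initial segment in }\mathcal A).
\]
In particular $\Q(Y=z,\Delta>m)\le q(m)$, and therefore
\begin{equation}\label{eq:crude}
\Q[s_\lambda^Y;\Delta>m]\le e^\lambda q(m).
\end{equation}

The first lemma describes $(Y,w)$. It uses Knight's Markov chain of edge crossings \cite{Kn63}. The Laguerre diagonalisation of this chain is classical, see \cite{KM58}.

\begin{lemma}\label{lem:block}
$\Q$ is a probability measure, and
\[
\Q[s_\lambda^Y]=1-s_\lambda/\lambda,\qquad \Q(w>j)\le(1-2^{-k})^j\ \ (j\in\N),\qquad \Q[w]=\tfrac12 .
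\]
There is a constant $\alpha$ such that
\[
\Q[ws_\lambda^Y]=\frac12-\frac\alpha\lambda+o\Big(\frac1\lambda\Big)\quad(\lambda\to\infty),\qquad 2\big(\Q[w^2]-\alpha\big)=1+\kappa .
\]
\end{lemma}

\begin{proof}
For a block of length $z$, let $Z_x$ be the number of steps from $x+1$ to $x$. Then $Z_0=Z_z=0$ and $Z_x\ge1$ for $0<x<z$. From a site $x\in[1,z]$ the block makes $Z_{x-1}$ left steps and $Z_x+1$ right steps, and its last step from $x$ is to the right. Each choice of the orders of departure with this property corresponds to exactly one block. So the $\Q$-mass of the sequence $(Z_x)$ is $\prod_{x=1}^z\Pi(Z_{x-1},Z_x)$, where
\[
\Pi(i,j)=\binom{i+j}{i}2^{-i-j-1}\qquad(i,j\ge0)
\]
is a symmetric stochastic matrix. Thus $(Z_x)$ is the $\Pi$-chain run from $0$ until its first return time $Y$, and
\[
w=\#\{1\le x\le Y:Z_{x-1}+Z_x=k-1\}.
\]
From every state $i\le k-1$ the chain jumps to $0$ with probability at least $2^{-k}$. This gives the tail bound for $w$.

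We have $\Pi(i,j)=\int_0^\infty L_i(x)L_j(x)e^{-2x}dx$. Indeed, since $\sum_iL_i(x)t^i=(1-t)^{-1}e^{-xt/(1-t)}$, both sides have the generating function $1/(2-t-t')$. The $L_i$ form an orthonormal basis of $L^2(e^{-x}dx)$, so $\Pi$ is the matrix of multiplication by $e^{-x}$. Hence, with $s=s_\lambda$,
\[
G_s(i,j):=\sum_{n\ge0}s^n\Pi^n(i,j)=\int_0^\infty\frac{L_i(x)L_j(x)}{e^x-s}\,dx,\qquad G_s(0,0)=\frac\lambda s .
\]
The chain is therefore recurrent, so $\Q$ has mass one, and $\Q[s^Y]=1-1/G_s(0,0)=1-s/\lambda$. Since $L_i(0)=1$, as $\lambda\to\infty$ we have
\[
G_s(0,0)-G_s(i,j)\to A(i,j):=\int_0^\infty\frac{1-L_i(x)L_j(x)}{e^x-1}\,dx .
\]
The generating function of the hitting time of $0$ from $j$ (a time equal to $0$ if $j=0$) is thus
\[
h_s(j)=\frac{G_s(j,0)}{G_s(0,0)}=1-\frac{A(j,0)}\lambda+o\Big(\frac1\lambda\Big).
\]
The Green function of the chain killed at $0$ is
\[
\Gamma(j,i)=\lim_{s\uparrow1}\big(G_s(j,i)-h_s(j)G_s(0,i)\big)=\int_0^\infty\frac{(1-L_j(x))(1-L_i(x))}{e^x-1}\,dx .
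\]

Let $\mu$ be the Binomial$(k-1,\frac12)$ law, so that $\Pi(i,k-1-i)=\mu(i)/2$. From $\sum_i\mu(i)\binom ir=\binom{k-1}r2^{-r}$ we get
\[
\sum_i\mu(i)L_i(x)=L_{k-1}(x/2)=:\ell(x).
\]
Split the trajectory of the chain at a transition counted by $w$, and reverse its first part using the symmetry of $\Pi$. This gives
\[
\Q[ws^Y]=s\sum_{i+j=k-1}h_s(i)\Pi(i,j)h_s(j)=\frac12-\frac\alpha\lambda+o\Big(\frac1\lambda\Big),\qquad \alpha=\int_0^\infty\frac{1-\ell(x)}{e^x-1}\,dx .
\]
In particular $\Q[w]=1/2$. Splitting at two such transitions gives
\[
\Q[w(w-1)]=2\sum_{i,j}\frac{\mu(j)}2\,\Gamma(j,i)\,\frac{\mu(i)}2=\frac12\int_0^\infty\frac{(1-\ell(x))^2}{e^x-1}\,dx .
\]
Since $(1-\ell)^2-2(1-\ell)=\ell^2-1$, the last identity of the lemma follows from \eqref{eq:kappa}.
\end{proof}

We now derive the renewal equation. Let $\varepsilon(m)$ be the probability that $d(n)>m$ at some time $n<\sigma$ at which $T$ has no cut edge. Lemma \ref{lem:stack}(a), applied to $T-1$, gives $\varepsilon(m)\le\p(X>N)+CNe^{-cm}$ for every $N$. Optimising over $N$, we get $\varepsilon(m)\le Ce^{-cm}$.

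By (B1), the event that $\rho_m<\infty$ and $T$ has a cut edge at time $\rho_m$ is a disjoint union over the blocks $\beta$ with $\Delta(\beta)\le m$. The term indexed by $\beta$ is the event that $T$ begins with $\beta$ and that the excursion $T'$ has $D'>m-w(\beta)$. Therefore
\begin{equation}\label{eq:renewal}
0\le q(m)-\Q[q(m-w);\Delta\le m]\le\varepsilon(m)\le Ce^{-cm}\qquad(m\ge0).
\end{equation}

Concatenating $m+1$ blocks with $w\ge1$ shows that $q(m)>0$. Also $q(m)\to0$, because $D$ is finite. So for large $m$ we can define $\Lambda=\Lambda(m)>1$ by
\[
\Lambda e^{-\Lambda}=q(m),
\]
and $\Lambda(m)$ increases to infinity.

\begin{lemma}\label{lem:reg}
For large $m$ we have $\Lambda^2\le Cm$, and for all integers $j\ge0$,
\begin{equation}\label{eq:reg}
q(m-j)\le e^{Cj/\Lambda}q(m),\qquad \Q[q(m-w);w>j]\le Ce^{-cj}q(m).
\end{equation}
Moreover $\Lambda(m)-\Lambda(m-j)=O(j/\Lambda)$, uniformly for $0\le j\le\Lambda^{3/2}$.
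\end{lemma}

\begin{proof}
Put $\varphi=-\log q$, so that $\varphi(m)=\Lambda-\log\Lambda$. By \eqref{eq:renewal} and the monotonicity of $q$,
\[
q(m)\ge q(m)\,\Q(\Delta\le m)+\big(q(m-1)-q(m)\big)\,\Q(w\ge1,\Delta\le m).
\]
The last probability tends to $\Q(w\ge1)>0$. Hence $\varphi(m)-\varphi(m-1)\le C\,\Q(\Delta>m)$ for large $m$. By Lemma \ref{lem:block} and \eqref{eq:crude} with $\lambda=\varphi(m)/2$,
\[
\Q(\Delta>m)\le\Q[1-s_\lambda^Y]+e^\lambda q(m)\le C/\varphi(m).
\]
After enlarging $C$, we obtain $\varphi(m)^2-\varphi(m-1)^2\le C$ for all integers $m$. Summing gives $\varphi(m)^2\le C(m+1)$ and $\varphi(m)-\varphi(m-j)\le Cj/\varphi(m)$. These bounds and the exponential tail of $w$ imply all the claims.
\end{proof}

In particular $\varepsilon(m)\le Ce^{-c\Lambda^2}$. The next lemma is the main estimate. It says that, to second order, the restriction $\Delta\le m$ acts like independent killing at rate $e^{-\Lambda}$ per unit length.

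\begin{lemma}\label{lem:kill}
As $m\to\infty$,
\[
\Q(\Delta>m)=\frac1\Lambda+o(\Lambda^{-2}),\qquad \Q\Big[\big|1_{\{\Delta\le m\}}-s_\Lambda^Y\big|\Big]=O(\Lambda^{-2}\log\Lambda).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a differential equation.} Let $\beta$ be a block of length $z'\ge2$. Let $z<z'$ be the largest length of a proper initial segment of $\beta$ that is itself a block. The first step of $\beta$ is such a segment, so $z$ exists. After this segment, $\beta$ makes a complete excursion above $z$, of some height $y$, and returns to $z$. At that moment there is no cut edge, so the path is again a block when it first reaches $z+y+1$. Maximality of $z$ forces $z+y=z'$.

Conversely, take a block of length $z$, an excursion above $z$ of height $z'-z$, and a path from $z$ that avoids $0$ and ends on first reaching $z'+1$. Their concatenation is a block of length $z'$, and the procedure above recovers the three pieces. The paths of the third kind have total probability $z/(z'+1)$.

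Let $\beta_1,\dots,\beta_J$ be the proper initial segments of $\beta$ that are blocks, and let $e_i$ be the excursion that follows $\beta_i$. Put $\Delta^\circ=\max_iD(e_i)$, with $\Delta^\circ=0$ if $J=0$. Then $\Delta^\circ\le\Delta$. By the decomposition, the numbers $B_z=\Q(Y=z,\Delta^\circ\le m)$ satisfy
\[
(z'+1)B_{z'}=1_{\{z'=1\}}+\sum_{z<z'}zB_z\,\p(X=z'-z,\ D\le m).
\]
For $B(s)=\sum_zB_zs^z$ this reads
\[
B'(s)\big(s-\e[s^{X+1};D\le m]\big)=s-B(s).
\]
By \eqref{eq:standard}, $\e[s_\lambda^{X+1}]=s_\lambda-\lambda e^{-\lambda}$. So the decreasing function $\Phi(\lambda)=1-B(s_\lambda)$ solves
\begin{equation}\label{eq:ode}
\omega(\lambda)\Phi'(\lambda)+\Phi(\lambda)=e^{-\lambda},\qquad \omega(\lambda)=\lambda+e^\lambda\,\e[s_\lambda^{X+1};D>m].
\end{equation}

\emph{Step 2: the probability that $\Delta^\circ>m$.} This probability is $\Phi(\infty)$. By Lemma \ref{lem:block} and \eqref{eq:crude}, $\Phi(\Lambda/2)=2/\Lambda+O(\Lambda e^{-\Lambda/2})$. Solving \eqref{eq:ode} from $\Lambda/2$ onwards gives
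\begin{equation}\label{eq:solve}
\Phi(\infty)=\frac2\Lambda\exp\Big(-\int_{\Lambda/2}^\infty\frac{d\lambda}{\omega(\lambda)}\Big)+O(\Lambda e^{-\Lambda/2}).
\end{equation}
By the definition of $\Lambda$,
\[
\omega(\Lambda+x)=\Lambda+x+\Lambda e^x\eta(x),\qquad \eta(x)=\e[s_{\Lambda+x}^{X+1}\mid D>m]\in[0,1].
\]
The function $\eta$ is increasing. Splitting according to whether $X+1\le e^\Lambda/\sqrt\Lambda$ gives
\[
1-\eta(x)\le\frac{e^{-x}}{\sqrt\Lambda}+\frac{C\sqrt\Lambda\,e^{-\Lambda}}{q(m)}=\frac{e^{-x}+C}{\sqrt\Lambda}.
\]
Since $\log2=\int_{-\Lambda/2}^0dx/(\Lambda+x)$, we have
\[
\Lambda\Big(\int_{\Lambda/2}^\infty\frac{d\lambda}{\omega(\lambda)}-\log2\Big)
=-\int_{-\Lambda/2}^0\frac{\Lambda^2e^x\eta(x)\,dx}{(\Lambda+x)\,\omega(\Lambda+x)}+\int_0^\infty\frac{\Lambda\,dx}{\omega(\Lambda+x)} .
\]
For large $m$ the two integrands are at most $4e^x$ and $2e^{-x}$. So the right-hand side converges to
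\[
-\int_{-\infty}^0\frac{e^x\,dx}{1+e^x}+\int_0^\infty\frac{dx}{1+e^x}=0 .
\]
Inserting this in \eqref{eq:solve} yields
\begin{equation}\label{eq:circ}
\Q(\Delta^\circ>m)=\Lambda^{-1}+o(\Lambda^{-2}).
\end{equation}
Next let $\lambda_+=\Lambda+\log\Lambda$. By \eqref{eq:ode}, $-\Phi'\le\Phi/\omega$, and hence
\begin{equation}\label{eq:long}
\Q[1-s_{\lambda_+}^Y;\Delta^\circ\le m]=\Phi(\lambda_+)-\Phi(\infty)\le\Phi(\Lambda/2)\int_{\log\Lambda}^\infty\frac{2e^{-x}}{\Lambda}\,dx=O(\Lambda^{-3}).
\end{equation}

\emph{Step 3: from $\Delta^\circ$ to $\Delta$.} The lower bound for $\Q(\Delta>m)$ follows from \eqref{eq:circ}. For the upper bound, let $j=\lceil\log^2\Lambda\rceil$ and $N=e^{\lambda_+}=\Lambda e^\Lambda$. By (B1), if $\Delta>m$ then at least one of the following four events occurs.
\begin{enumerate}
\item $\Delta^\circ>m-j$. Lemma \ref{lem:reg} gives $\Lambda(m-j)=\Lambda+o(1)$. So by \eqref{eq:circ} the probability is $\Lambda^{-1}+o(\Lambda^{-2})$.
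\item $\Delta^\circ\le m-j$ and $Y>N$. By \eqref{eq:long} the probability is $O(\Lambda^{-3})$.
\item $Y\le N$, and some $i$ has $w(\beta_i)>j$ and $D(e_i)>m-w(\beta_i)$. By (B2) and \eqref{eq:reg} the probability is at most $N\,\Q[q(m-w);w>j]\le C\Lambda^2e^{-cj}$.
\item $Y\le N$, and $d(n)>m$ at a time $n$ with no cut edge. By (B2) the probability is at most $N\varepsilon(m)\le C\Lambda e^{\Lambda-c\Lambda^2}$.
\end{enumerate}
The last three bounds are $o(\Lambda^{-2})$, which proves the first assertion.

Let $U=1_{\{\Delta\le m\}}-s_\Lambda^Y$. The first assertion and Lemma \ref{lem:block} give
\begin{equation}\label{eq:meanU}
\Q[U]=o(\Lambda^{-2}).
\end{equation}
Furthermore,
\[
U^+\le1_{\{\Delta^\circ\le m\}}(1-s_{\lambda_+}^Y)+(s_{\lambda_+}^Y-s_\Lambda^Y).
\]
By \eqref{eq:long} and Lemma \ref{lem:block}, the right-hand side has mean $O(\Lambda^{-2}\log\Lambda)$. Since $|U|=2U^+-U$, the second assertion follows.
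\end{proof}

\begin{lemma}\label{lem:approx}
As $m\to\infty$,
\[
\Q[q(m-w)s_\Lambda^Y]=q(m)\big(1+o(\Lambda^{-2})\big).
\]
\end{lemma}

\begin{proof}
With $U$ as above, \eqref{eq:renewal} gives
\[
q(m)-\Q[q(m-w)s_\Lambda^Y]=q(m)\Q[U]+\Q\big[(q(m-w)-q(m))U\big]+O(e^{-c\Lambda^2}).
\]
The last term is $o(q(m)\Lambda^{-2})$, and so is the first, by \eqref{eq:meanU}. Split the middle term at $w=j=\lceil\log^2\Lambda\rceil$. By \eqref{eq:reg} and Lemma \ref{lem:kill}, its absolute value is at most
\[
Cq(m)\Big(\frac j\Lambda\cdot\frac{\log\Lambda}{\Lambda^2}+e^{-cj}\Big)=o(q(m)\Lambda^{-2}).\qedhere
\]
\end{proof}

We will compare $q$ with the following functions. For real $a$, let $\lambda_a(u)=2\sqrt u-a$, and fix an integer $u_a\ge1$ with $\lambda_a(u_a)\ge1$. Set
\[
F_a(u)=\lambda_a(u)e^{-\lambda_a(u)}\quad(u\ge u_a),\qquad F_a(u)=1\quad(u<u_a).
\]
The function $F_a$ is positive and non-increasing. For every fixed $t$,
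\begin{equation}\label{eq:shift}
F_a(m+t)\sim2e^a\sqrt m\,e^{-2\sqrt m}\qquad(m\to\infty).
\end{equation}

\begin{lemma}\label{lem:test}
If $u\to\infty$ and $\lambda=\lambda_a(u)+o(1)$, then
\[
\Q[F_a(u-w)s_\lambda^Y]=F_a(u)\Big(1+\frac{\kappa-a+o(1)}{\lambda^2}\Big).
\]
\end{lemma}

\begin{proof}
We have $(\log F_a)''(u)=O(\lambda^{-3})$ and
\[
\theta:=-(\log F_a)'(u)=\Big(1-\frac1{\lambda_a(u)}\Big)\frac2{\lambda_a(u)+a}=\frac2\lambda-\frac{2(1+a)+o(1)}{\lambda^2}.
\]
So for integers $0\le w\le\lambda$,
\[
F_a(u-w)/F_a(u)=1+\theta w+\tfrac12\theta^2w^2+O(w^3\lambda^{-3}).
\]
For $w>\lambda$ this ratio is at most $e^{Cw/\lambda}$, so these values contribute $O(e^{-c\lambda})$ to its mean. By Lemma \ref{lem:block},
\begin{align*}
\frac{\Q[F_a(u-w)s_\lambda^Y]}{F_a(u)}&=1-\frac1\lambda+\theta\Big(\frac12-\frac\alpha\lambda\Big)+\frac{\theta^2}2\Q[w^2]+o(\lambda^{-2})\\
&=1+\frac{2(\Q[w^2]-\alpha)-1-a+o(1)}{\lambda^2}.
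\end{align*}
Finally, $2(\Q[w^2]-\alpha)=1+\kappa$.
\end{proof}

\subsection{The Lower Bound}\label{sec:lower}
\begin{proposition}\label{prop:lower}
For every $a<\kappa$ there is an integer $t\ge0$ such that $q(m)\ge F_a(m+t)$ for all integers $m$.
\end{proposition}

\begin{proof}
Suppose not. The inequality is trivial for $m<0$, so for each $t$ there is a least $m=m(t)\ge0$ with $q(m)<F_a(m+t)$. Put $u=m+t$ and let $t\to\infty$. Then $u\to\infty$, and also $m\to\infty$, because $q$ is positive and $F_a$ tends to zero.

From $q(m)<F_a(u)$ and $q(m-1)\ge F_a(u-1)$ we get
\[
\Lambda(m-1)\le\lambda_a(u-1)<\lambda_a(u)<\Lambda(m).
\]
By Lemma \ref{lem:reg}, it follows that $\Lambda=\Lambda(m)=\lambda_a(u)+o(1)$.

Let $r=q(m)/F_a(u)<1$. By the minimality of $m$, we have $q(m-w)\ge rF_a(u-w)$ for all integers $w\ge0$. Lemmas \ref{lem:approx} and \ref{lem:test} now give
\[
q(m)\big(1+o(\Lambda^{-2})\big)\ge r\,\Q[F_a(u-w)s_\Lambda^Y]=q(m)\Big(1+\frac{\kappa-a+o(1)}{\Lambda^2}\Big).
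\]
Since $\kappa>a$, this is false for large $t$.
\end{proof}

\subsection{The Upper Bound}\label{sec:upper}
\begin{proposition}\label{prop:upper}
For every $a>\kappa$ there is an integer $t\ge0$ such that $q(m)\le F_a(m-t)$ for all integers $m$.
\end{proposition}

\begin{proof}
Suppose not. The inequality is trivial for $m<t+u_a$, so for each $t$ there is a least $m=m(t)\ge t+u_a$ with $q(m)>F_a(m-t)$. Put $u=m-t$ and let $t\to\infty$. Then $m\to\infty$, and also $u\to\infty$, because $F_a(u)<q(m)\to0$.

From $F_a(u)<q(m)\le q(m-1)\le F_a(u-1)$ we get $\lambda_a(u-1)\le\Lambda<\lambda_a(u)$. Thus $\Lambda=\lambda_a(u)+o(1)$.

Let $r=q(m)/F_a(u)>1$. Then $q(m-w)\le rF_a(u-w)$ for all integers $w\ge0$, and Lemmas \ref{lem:approx} and \ref{lem:test} give
\[
q(m)\big(1+o(\Lambda^{-2})\big)\le q(m)\Big(1+\frac{\kappa-a+o(1)}{\Lambda^2}\Big).
\]
Since $\kappa<a$, this is false for large $t$.
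\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}(i)]
Combine Propositions \ref{prop:lower} and \ref{prop:upper} with \eqref{eq:shift}, and let $a\to\kappa$ from each side. The statement extends to real $m$ because $q(m)=q(\lfloor m\rfloor)$.
\end{proof}

\subsection{The Time of the First Exceedance}\label{sec:time}
\begin{proof}[Proof of Proposition \ref{prop:key}(ii)]
Part (i) says that $\Lambda(m)=2\sqrt m-\kappa+o(1)$. Fix a large $m$, and put
\[
\Lambda=\Lambda(m),\qquad\lambda=\Lambda-\Lambda^{1/4},\qquad s=s_\lambda,\qquad K=\lfloor\Lambda^{3/2}\rfloor.
\]
For $0\le i\le m$, define $H_i=\max_{n\le\rho_i}T_n$ on the event $\{D>i\}$, and let
\[
v(i)=\e[1-s^{H_i}\mid D>i].
\]
We claim that $v(m)\to0$.

First let $i\le m-K$. Since $H_i\le X$ and $\Lambda(m-K)=\Lambda-(2+o(1))\sqrt\Lambda$,
\begin{equation}\label{eq:vsmall}
v(i)\le\frac{\e[1-s^X]}{q(m-K)}=\frac{\lambda e^{-\lambda}}{s\,q(m-K)}\le Ce^{\Lambda^{1/4}-\sqrt\Lambda}.
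\end{equation}

Now let $m-K<i\le m$, so that $\Lambda(i)\sim\Lambda$. In the decomposition that led to \eqref{eq:renewal} we have $H_i=Y+H'_{i-w}$, where $H'$ refers to $T'$. Since $1-s^{y+y'}\le(1-s^y)+(1-s^{y'})$,
\begin{equation}\label{eq:vrec}
q(i)v(i)\le\Q[(1-s^Y)q(i-w);\Delta\le i]+\Q[v(i-w)q(i-w);\Delta\le i]+\varepsilon(i).
\end{equation}
By Lemmas \ref{lem:block} and \ref{lem:kill} and by \eqref{eq:crude},
\[
\Q[1-s^Y;\Delta\le i]\le\Q[1-s^Y;\Delta\le m]\le\frac1\lambda-\Q(\Delta>m)+e^\lambda q(m)=O(\Lambda^{-7/4}).
\]
Splitting at $w=\Lambda$ and using \eqref{eq:reg}, we see that the first term on the right of \eqref{eq:vrec} is $O(q(i)\Lambda^{-7/4})$. The same bound holds for $\varepsilon(i)$.

By \eqref{eq:renewal}, the measure $1_{\{\Delta\le i\}}\,\frac{q(i-w)}{q(i)}\,d\Q$ has mass at most one. It gives mass $\pi_i\le\Q(w=0)<1$ to the event $\{w=0\}$. Hence
\[
v(i)\le C\Lambda^{-7/4}+\pi_iv(i)+(1-\pi_i)\max_{i'<i}v(i'),
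\]
and so $v(i)\le\max_{i'<i}v(i')+C\Lambda^{-7/4}$ with a larger $C$. Iterating $K$ times and using \eqref{eq:vsmall}, we obtain $v(m)=O(\Lambda^{-1/4})$. This proves the claim.

On $\{H_m>e^\lambda\}$ we have $1-s^{H_m}\ge1-e^{-1}$. Therefore $\p(D>m,\,H_m>e^\lambda)=o(q(m))$. Let $n=\lfloor m^{-3}e^{4\sqrt m}\rfloor$. For large $m$,
\[
ne^{-2\lambda}\ge c\,m^{-3}e^{2\Lambda^{1/4}}\ge\Lambda^2 .
\]
So the last bound in \eqref{eq:standard} gives
\[
\p(n<\rho_m<\infty,\ H_m\le e^\lambda)\le Ce^{-c\Lambda^2}=o(q(m)).
\]
The two estimates together show that $\p(n<\rho_m<\infty)=o(q(m))$, which is part (ii).
\end{proof}

\end{document}
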